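\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem,geometry}
\usepackage[round]{natbib}

\def\III{\mathbb{I}} \def\NNN{\mathbb{N}} \def\RRR{\mathbb{R}}
\def\Geq{\succsim} \def\Incom{\curlywedge}
\newcommand\fI{f_\III}
\newcommand\VI{V_\III}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\cone{cone}
\DeclareMathOperator\conv{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Aggregation by finite sums for arbitrary populations without continuity, completeness or domain richness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCarthy, Mikkola and Thomas proved that when individual and social preorders have vector-valued representations with convex joint range, a Paretian social preorder is represented by a linear transformation of the individual representations. The transformation has values in an abstract partially ordered vector space, and for infinite populations it need not be a sum. Under the same hypotheses, we replace it by finite sums of real numbers. The social preorder is a catching-up criterion along a directed set, and under strong Pareto it is an overtaking criterion. With all four of their Pareto conditions, each individual's summands also represent that individual's preorder. For infinite populations with real utilities, we determine exactly which directed sets suffice. We then take up their question of how far domain richness can be weakened when the social representation is prescribed. We characterize the social utility spaces for which it can be omitted, and show that every space embeds in one of them. We also find the weakest domain conditions for semi-strong and strong Pareto and, under a regularity assumption, for the fourth condition.
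\end{abstract}

\section{Introduction}

The aggregation theorem of \citet{H55} says that a Paretian society of expected utility maximizers ranks lotteries by a sum of individual utilities. It assumes that preferences are complete and continuous, and that the population is finite. Each assumption excludes cases of interest. People may be unable to rank two options, they may give one good lexical priority over another, and there may be no last generation.

\citet{MMT}, henceforth MMT, remove all three assumptions. Their conclusion is correspondingly weaker. Utilities become vectors, and the sum becomes a linear map into a partially ordered vector space built from the social preorder itself. When the population is infinite, this map is not determined by what it does to each individual separately. One may therefore wonder how much of the idea of adding up utilities has survived.

Section~\ref{S:main} shows that every social preorder covered by their theorem is obtained by adding up real numbers. Society forms a net of finite sums of utilities and compares alternatives by the long-run behavior of these sums, as in the familiar criteria for infinite utility streams.\footnote{See \citet{W65} and \citet{G67}. Unlike theirs, our sums have weights that vary along the net. Section~\ref{S:optimality} shows that this cannot be avoided.} Each Pareto condition corresponds to a property of the summands. No hypothesis is added, and MMT's main theorem follows.

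The same section addresses a question that MMT leave open. To write a \emph{given} social utility function as a positive linear transformation of individual utilities, they assume that the domain is rich, and they ask how far this can be weakened. We give necessary and sufficient conditions of two kinds, one on the space of social utilities and one on the domain.

Section~\ref{S:applications} applies the first result to preferences and to beliefs. Section~\ref{S:literature} discusses earlier work, but we acknowledge here that the framework and our first two lemmas come from MMT. The proofs, collected in section~\ref{S:proofs}, use finite-dimensional convexity and elementary set theory, including the axiom of choice.

\section{Main results}\label{S:main}

\subsection{Representations by nets of real functions}

All vector spaces are real. A \emph{cone} is a set that contains $0$ and is closed under addition and multiplication by positive scalars. A cone $K$ is \emph{pointed} if $K\cap-K=\{0\}$. A \emph{partially ordered vector space} $V$ is a vector space with a pointed cone $V_+$. We write $v\ge w$ if $v-w\in V_+$, $v>w$ if in addition $v\ne w$, and $v\Incom w$ if $v$ and $w$ are incomparable. A linear map $L$ between such spaces is \emph{positive} if $v\ge0\Rightarrow Lv\ge0$, \emph{strictly positive} if $v>0\Rightarrow Lv>0$, and an \emph{order embedding} if $v\ge0\Leftrightarrow Lv\ge0$. Order embeddings are injective. A function $f\colon X\to V$ \emph{represents} a preorder $\Geq$ on $X$ if $x\Geq x'\Leftrightarrow f(x)\ge f(x')$. For preorders, $\sim$, $\succ$ and $\Incom$ denote indifference, strict preference and incomparability.

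Let $D$ be a nonempty directed set. A statement about $d\in D$ holds \emph{eventually} if it holds for all $d$ above some $d_0$. A net of functions $u^d\colon X\to\RRR$ defines two preorders on $X$. The \emph{catching-up criterion} ranks $x$ at least as high as $x'$ when $\liminf_d\,(u^d(x)-u^d(x'))\ge0$. The \emph{overtaking criterion} does so when $u^d(x)\ge u^d(x')$ eventually.

\begin{example}
Let $D=\NNN=\{1,2,\dots\}$. On utility streams, $u^d(x)=x_1+\dots+x_d$ gives the classical criteria. On $\RRR^2$, $u^d(x)=dx_1+x_2$ gives the lexicographic order, which is discontinuous. Letting $u^d(x)$ alternate between $x_1$ and $x_2$ gives the product order, which is incomplete.
\end{example}

Let $\RRR_D$ be the space of real nets on $D$ modulo those converging to $0$, with positive cone given by $\liminf\ge0$. It is a partially ordered vector space, and $x\mapsto(u^d(x))_d$ represents the catching-up criterion in it.

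For an infinite cardinal $\kappa$, call $D$ \emph{$\kappa$-wide} if it has a subset $\Gamma$ of cardinality $\kappa$ such that each $d\in D$ lies above only finitely many members of $\Gamma$. The basic example is the set of finite subsets of a set of cardinality $\kappa$, ordered by inclusion.\footnote{Being $\kappa$-wide means lying above this example in the ordering of \citet{T40}.}

\subsection{Framework and axioms}

Let $X$ be a nonempty set of alternatives and $\III$ a nonempty population of any size. The index $0\notin\III$ stands for society. For $i\in\III\cup\{0\}$, let $\Geq_i$ be a preorder on $X$, represented by a function $f_i$ with values in a partially ordered vector space $V_i$. The $f_i$ are \emph{co-convex} if their joint range is convex. Give $\VI\coloneqq\prod_{i\in\III}V_i$ the product order, let $1_i\colon V_i\to\VI$ be the inclusion of the $i$th factor, and put
\[
\fI\coloneqq(f_i)_{i\in\III},\qquad Y\coloneqq\Span(\fI(X)-\fI(X)).
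\]
MMT's axioms are as follows.
\begin{quote}
\begin{enumerate}[label=\textup{P\arabic*},nosep]
\item $x\sim_0x'$ whenever $x\sim_ix'$ for every $i\in\III$.
\item $x\Geq_0x'$ whenever $x\Geq_ix'$ for every $i\in\III$.
\item $x\succ_0x'$ whenever $x\Geq_ix'$ for every $i\in\III$, with at least one strict preference.
\item $x'\not\Geq_0x$ whenever $x\Incom_jx'$ for some $j\in\III$ and $x\Geq_ix'$ for every other $i\in\III$.
\end{enumerate}
\end{quote}
Let $L\colon\VI\to V$ be a linear map into a partially ordered vector space, and write $L_i\coloneqq L1_i$. Every such map has \emph{type 1}. It has \emph{type 2} if it is positive, \emph{type 3} if it is strictly positive, and \emph{type 4} if it is strictly positive and every $L_i$ is an order embedding. MMT's main result (their Theorem~6) says that, given co-convexity, P1--P$k$ hold if and only if $\Geq_0$ is represented by $L\fI$ for some $V$ and some $L$ of type $k$.

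\subsection{Results}

A \emph{scheme} consists of a directed set $D$ and linear functionals $\phi_i^d\colon V_i\to\RRR$, for $i\in\III$ and $d\in D$, such that for each $d$ only finitely many $\phi^d_i$ are nonzero. It determines real-valued utility functions and their finite sums,
\[
u_i^d\coloneqq\phi_i^df_i,\qquad u_0^d\coloneqq\sum_{i\in\III}u_i^d .
\]
The scheme \emph{represents} $\Geq_0$ if $\Geq_0$ is the catching-up criterion of $(u_0^d)$. It represents $\Geq_0$ \emph{exactly} if $\Geq_0$ is also the overtaking criterion of $(u_0^d)$. Every scheme has type 1. It has
\begin{itemize}[nosep]
\item \emph{type 2} if for each $v\ge0$ in $\VI$, it is eventually true that $\phi_i^d(v_i)\ge0$ for all $i$;
\item \emph{type 3} if, in addition, $\liminf_d\phi_i^d(v)>0$ for each $i$ and each $v>0$ in $V_i$;
\item \emph{type 4} if, in addition, $\liminf_d\phi_i^d(v)<0$ for each $i$ and each $v\not\ge0$ in $V_i$.
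\end{itemize}
When $V_i=\RRR$, the functional $\phi_i^d$ is multiplication by a weight $w_i^d$. If this is so for every individual, type 2 says that the weight vector is eventually nonnegative, and type 3 adds that each person's weight is eventually bounded away from zero. In general, type 4 ensures that each $\Geq_i$ is both the catching-up and the overtaking criterion of its own summands $(u_i^d)$.

\begin{thm}\label{T:sums}
Let the $\Geq_i$, $i\in\III\cup\{0\}$, have co-convex representations $f_i$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \textup{P1} holds if and only if some scheme represents $\Geq_0$ exactly.
\item \textup{P1--P2} hold if and only if some scheme of type 2 represents $\Geq_0$.
\item \textup{P1--P3} hold if and only if some scheme of type 3 represents $\Geq_0$ exactly.
\item \textup{P1--P4} hold if and only if some scheme of type 4 represents $\Geq_0$ exactly.
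\end{enumerate}
Exactness is not needed from right to left. From left to right, all of the following can be required.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $D$ is any prescribed $\kappa$-wide directed set with $\kappa\ge|\VI|$.
\item If $x\succ_0x'$, then $u_0^d(x)-u_0^d(x')\to+\infty$.
\item In \textup{(b)--(d)}, suppose that for some or all $i$ we are given a set $\Phi_i$ of linear functionals with $(V_i)_+=\{v:\phi(v)\ge0\text{ for all }\phi\in\Phi_i\}$. For those $i$, every $\phi_i^d$ is a finite nonnegative combination of members of $\Phi_i$.
\end{enumerate}
\end{thm}

A scheme of type $k$ defines a map of type $k$, namely
\begin{equation}\label{eq:L}
L\colon\VI\to\RRR_D,\qquad Lv=\Big(\sum_{i\in\III}\phi_i^d(v_i)\Big)_{d\in D}.
\end{equation}
So the map in MMT's theorem can always be taken to be a sum, with values in a space that depends only on the cardinality of $\VI$. Clause (iii) covers individuals with multi-utility representations: their summands are built from their own utility functions.

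\subsubsection{Optimality}\label{S:optimality}

One might hope for exactness in part (b), for relative weights that do not depend on $d$, or for sequences in place of nets. All three fail, even when individual utilities are real.

\begin{example}
Let $\III=\NNN$, $X=\RRR^2$, $f_i(s,t)=s+t/i$ and $f_0(s,t)=s$. Then P1--P2 hold. Suppose a scheme of type 2 represents $\Geq_0$ exactly. Its weights are eventually nonnegative, and $(0,1)\sim_0(0,0)$ gives $\sum_iw_i^d/i=0$ eventually. So the weights eventually all vanish, contradicting $(1,0)\succ_0(0,0)$.
\end{example}

\begin{example}
Let $\III=\NNN$, let $X$ be the set of convergent sequences in $[0,1]$, and let $f_i(x)=x_i$ and $f_0(x)=\sum_i2^{-i}x_i+\lim_ix_i$. Then P1--P4 hold. Suppose $\Geq_0$ is represented by a scheme of type 3 with $u_0^d(x)=c_d\sum_{i\in F_d}w_ix_i$, where $F_d$ is finite and $c_d,w_i\ge0$. Then each $i$ is eventually in $F_d$, and $\liminf c_d>0$. The unit vectors satisfy $e_i\sim_02^{1-i}e_1$, so $w_i=2^{1-i}w_1$. The scheme therefore ranks $e_1$ at least as high as $x=(\frac13,\frac13,\dots)$. But $f_0(e_1)=\frac12<\frac23=f_0(x)$.
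\end{example}

\begin{prop}\label{P:wide}
Let $\III$ be infinite, $X=[0,1]^\III$ and $f_i(x)=x_i$ for $i\in\III$. There is a preorder $\Geq_0$ that satisfies \textup{P1--P4}, has a representation co-convex with $\fI$, and can be represented by a scheme on $D$ only if $D$ is $2^{|\III|}$-wide.
\end{prop}

Since $|\RRR^\III|=2^{|\III|}$, clause (i) is best possible. For an infinite population with real utilities, a directed set serves for all societies if and only if it is $2^{|\III|}$-wide.

\subsection{Domain assumptions}

We now fix the social representation $f_0$, and not just the social preorder. A \emph{decomposition of type $k$} is an equation $f_0=L\fI+b$, where $b\in V_0$ and $L\colon\VI\to V_0$ has type $k$. MMT's Theorem~7 derives such a decomposition from co-convexity and P1--P$k$. For $k\ge2$ it assumes domain richness:
\begin{quote}
DR\quad $Y=\VI$.
\end{quote}
They give two examples in which the conclusion fails without DR, and ask how far DR can be weakened (their section~2.3.1).\footnote{They ask the same about the last claim of their Theorem~8. Its proof uses DR only to obtain a decomposition of type 4, so our sufficient conditions for $k=4$ apply to it too.}

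We first ask for which spaces $V_0$ no domain condition is needed. For subsets $A,B$ of a partially ordered vector space $W$, write $A\le B$ if $a\le b$ for all $a\in A$ and $b\in B$, and similarly for $<$ and $\Incom$. Call a triple $(A,B,N)$ of subsets \emph{consistent} if $A<B$ and $N$ is disjoint from both $\conv A-W_+$ and $\conv B+W_+$. In the following interpolation conditions, $A$, $B$ and $N$ range over possibly empty subsets of cardinality at most $\kappa$.
\begin{quote}
\begin{enumerate}[nosep,leftmargin=3em]
\item[$\mathrm I_2(\kappa)$] If $A\le B$, there is $w\in W$ with $A\le w\le B$.
\item[$\mathrm I_3(\kappa)$] If $A<B$, there is $w\in W$ with $A<w<B$.
\item[$\mathrm I_4(\kappa)$] If $(A,B,N)$ is consistent, there is $w\in W$ with $A<w<B$ and $w\Incom N$.
\end{enumerate}
\end{quote}
Each implies the one before. (If $A\le B$, then either $A<B$ or a common element serves as $w$.) A \emph{profile} means a set $X$ together with co-convex functions $f_i\colon X\to V_i$, $i\in\III\cup\{0\}$, and the preorders they represent.

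\begin{thm}\label{T:range}
Fix a population $\III$ and a partially ordered vector space $V_0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $k\in\{2,3,4\}$ and $\kappa\ge2^{\aleph_0}$. Then $V_0$ satisfies $\mathrm I_k(\kappa)$ if and only if every profile with $|\VI|\le\kappa$ that satisfies \textup{P1--P}$k$ has a decomposition of type $k$.
\item Let $k\in\{2,3\}$. If $V_0$ satisfies $\mathrm I_k(2^{|\III|})$, then every profile with $V_i=\RRR$ for all $i\in\III$ that satisfies \textup{P1--P}$k$ has a decomposition of type $k$. The converse holds whenever $|\III|\ge4$.
\item For every cardinal $\kappa$, there is an order embedding of $V_0$ into a space satisfying $\mathrm I_4(\kappa)$.
\end{enumerate}
\end{thm}

By (a) and (c), DR can always be omitted after enlarging $V_0$, and the enlargement depends only on $V_0$ and $|\VI|$. In (b) the case $k=4$ is left out because it coincides with $k=3$.

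For finite $\III$, part (b) requires only interpolation between finite sets. Every vector lattice satisfies $\mathrm I_2(n)$ for finite $n$, and every nonzero totally ordered vector space satisfies $\mathrm I_3(n)$. Taking $V_0=\RRR$ recovers the nonnegative and positive weights of \citet{DMM}, which MMT's methods do not yield without DR. On the other hand, $\RRR^2$ with the product order fails $\mathrm I_3(2)$, since nothing lies strictly between $0$ and both unit vectors. In each of MMT's two examples, $V_0$ fails $\mathrm I_2(2^{|\III|})$ with $B=\varnothing$.

We next ask for the weakest domain condition that works for every $V_0$. Fix co-convex $f_i$, $i\in\III$. Say that $\fI$ is \emph{$k$-rich} if there is a decomposition of type $k$ for every $f_0$, with values in any partially ordered vector space, that is co-convex with $\fI$ and satisfies P1--P$k$. As in MMT, $f_i$ is \emph{pervasive} if $f_i(X)-f_i(X)$ spans $V_i$. Call a space $V$ \emph{regular} if $V=V_+-V_+$ and no nonzero subspace of $V$ has an upper bound. Archimedean vector lattices are regular, and so are finite-dimensional spaces whose positive cone is closed and has interior points.

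\begin{thm}\label{T:domain}
Let the $f_i$, $i\in\III$, be co-convex.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\fI$ is 2-rich if and only if there is a positive linear projection of $\VI$ onto $Y$. It is 3-rich if and only if there is a strictly positive one.
\item Suppose each $f_i$ is pervasive, and each $V_i$ is totally ordered or regular. Then $\fI$ is 4-rich if and only if it is 3-rich and $1_jV_j\subset Y$ whenever $V_j$ is not totally ordered.
\item Suppose each $V_i=\RRR$ and each $f_i$ is nonconstant. Then $\fI$ is 3-rich, or equivalently 4-rich, if and only if no preorder is shared by infinitely many individuals and \textup{DR} holds after keeping just one individual with each preorder.
\end{enumerate}
\end{thm}

Thus with real utilities and strong Pareto, DR can be weakened only by allowing each individual finitely many duplicates. The next example shows that regularity cannot be deleted from (b). We do not have a characterization of 4-richness outside the hypotheses of (b).

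\begin{example}
Let $\III=\{1,2,3,4\}$. Let $V_1=\RRR$ with positive cone $\{0\}$, let $V_2=V_3=\RRR$ and $V_4=\RRR^2$ with their usual orders, and let $\fI(s,z)=(s,s,-s,z)$ on $X=\RRR\times\RRR^2$. Then $1_1V_1\not\subset Y$, but $\fI$ is 4-rich. Indeed, given P1--P4, Lemma~\ref{L:T} below shows that $f_0(s,z)=st+L_4z+b$ with $t,b\in V_0$ and $L_4$ an order embedding. It suffices to write $t=w+p-p'$ with $w\Incom0$ and $p,p'>0$. Let $q_1,q_2$ be the images of the unit vectors under $L_4$. For $(w,p,p')$ take $(t,q_1,q_1)$ if $t\Incom0$, take $(q_1-q_2,\,q_2+t,\,q_1)$ if $t\ge0$, and take $(q_1-q_2,\,q_2,\,q_1-t)$ if $t<0$.
\end{example}

\section{Applications}\label{S:applications}

\subsection{Preference aggregation}

A preorder on a convex set satisfies \emph{strong independence} if $x\Geq x'\Leftrightarrow\alpha x+(1-\alpha)z\Geq\alpha x'+(1-\alpha)z$ for all $x,x',z$ and all $\alpha\in(0,1)$. By MMT's Lemma~16, such a preorder has a mixture-preserving representation in a partially ordered vector space, and any family of mixture-preserving functions is co-convex. Theorem~\ref{T:sums} gives the following form of Harsanyi's theorem.

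\begin{thm}\label{T:pref}
Let $X$ be convex, let every $\Geq_i$, $i\in\III\cup\{0\}$, satisfy strong independence, and assume \textup{P1--P4}. There are nets of mixture-preserving functions $u_i^d\colon X\to\RRR$, only finitely many of them nonzero for each $d$, such that $u_0^d=\sum_{i\in\III}u_i^d$ and, for every $i\in\III\cup\{0\}$,
\[
x\Geq_ix'\iff u_i^d(x)\ge u_i^d(x')\text{ eventually},\qquad
x\succ_ix'\iff u_i^d(x)>u_i^d(x')\text{ eventually}.
\]
\end{thm}

Each $d$ describes a finite utilitarian society with complete and continuous preferences, and the given society is a limit of these. If all the utility functions are real to begin with, the sums can be made to reproduce social utility differences.

\begin{thm}\label{T:real}
Let the $f_i$, $i\in\III\cup\{0\}$, be co-convex and real-valued. Then \textup{P1--P3} hold if and only if there is a net of finitely supported vectors $w^d\in\RRR_+^\III$ such that each $w_i^d$ is eventually positive and, for each pair $x,x'\in X$, eventually
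\[
f_0(x)-f_0(x')=\sum_{i\in\III}w_i^d\,(f_i(x)-f_i(x')).
\]
\end{thm}

\subsection{Opinion pooling}

Let $\mathcal A$ be an algebra of events, and let $X$ be the set of $\mathcal A$-simple functions with values in $[0,1]$. These are MMT's extended events. Suppose each individual ranks them by their expectations under a finitely additive probability measure $p_i$. Society's comparisons may be incomplete and discontinuous.

\begin{thm}\label{T:pool}
Let $\Geq_0$ satisfy strong independence. Then \textup{P1--P3} hold if and only if there is a net of finite convex combinations $p^d=\sum_iw_i^dp_i$, with each $w_i^d$ eventually positive, such that
\[
x\Geq_0x'\iff\int x\,\mathrm dp^d\ge\int x'\,\mathrm dp^d\text{ eventually}.
\]
If in addition $\Geq_0$ is given by a probability measure $p_0$, then for each $A\in\mathcal A$, eventually $p^d(A)=p_0(A)$.
\end{thm}

\section{Related literature}\label{S:literature}

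The closest work is MMT. Theorem~\ref{T:sums} has the hypotheses of their Theorem~6 and a stronger conclusion. Theorems~\ref{T:range} and \ref{T:domain} respond to their question about Theorem~7. The convex range assumption goes back to \citet{DMM}, who treat finite populations with real utilities.

\citet{Z97} allows infinite populations with real utilities, and obtains a linear functional under P1 and a positive one under P2. Theorem~\ref{T:real} treats strong Pareto in that setting. \citet{DGT} study P1 and P2 for continuous multi-utility preferences over finitely many outcomes, and \citet{KN} study a dual Pareto condition in that model. Theorem~\ref{T:sums}(iii) covers such individuals under P3 and P4 as well, though it describes society by a net of utility functions and not by a set. \citet{P14} obtains additive representations over infinite products using a form of anonymity, which we do not assume. For linear pooling of infinitely many measures into a single measure, see \citet{He15} and \citet{N19}.

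Several ideas that we use have precedents. \citet{HOR} represent a single relation satisfying independence by sets of sets of utility functions, and \citet{CM} models a single agent's beliefs by a filter of probability functions. Theorem~\ref{T:sums} requires the nets for society and for all the individuals to be related by summation. \citet{CKKR} use positive hyperreal weights to characterize Pareto optima and a class of complete social orderings for finite populations. \citet{DRS} show that an admissible statistical procedure is Bayes for a hyperfinite prior that charges every parameter. Like them, we solve finite subproblems and then combine the solutions. Their weights support one optimal point for real-valued criteria, whereas ours represent whole preorders, which may be incomplete at both the individual and the social level.

The sufficiency arguments for $k=2,3$ in Theorem~\ref{T:range} follow the usual Hahn--Banach pattern. Interpolation has been used before to extend positive operators; see for example \citet{IK}, who work with majorizing subspaces. The contribution here is to identify the exact condition and cardinal for each Pareto axiom. Lemma~\ref{L:sup} is a version of the standard fact that the range of a strictly positive projection is a sublattice \citep[section III.11]{S74}.

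\section{Proofs}\label{S:proofs}

We use five standard facts. For F1--F3 see \citet{R70}; F4 is due to \citet{Ha36}. We write $\cone S$ for the cone generated by $S$.
\begin{enumerate}[label=F\arabic*,nosep]
\item (Farkas.) If $S$ is a finite subset of a vector space and $z\notin\cone S$, some linear functional is nonnegative on $S$ and negative at $z$.
\item Two disjoint nonempty convex subsets of a finite-dimensional space are weakly separated by a nonzero linear functional.
\item A nonempty polyhedron in a finite-dimensional space is the sum of its recession cone and the convex hull of finitely many of its points.
\item An infinite set $\III$ has a family of $2^{|\III|}$ subsets that is \emph{independent}: for finitely many distinct members, every pattern of membership is realized by some element of $\III$.
\item Every pointed cone is contained in the positive cone of a linear total order. (Use Zorn's lemma: if $K$ is pointed and $\pm v\notin K$, then $K+\cone\{v\}$ is pointed.)
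\end{enumerate}

\medskip
The first two lemmas restate arguments of MMT. Call $y\in Y$ \emph{forbidden} if, for some $l\in\III$, we have $y_l\not\ge0$ and $y_i\le0$ for all $i\ne l$. No coordinate of a forbidden vector is strictly positive.

\begin{lemma}\label{L:T}
In any profile, each element of $Y$ has the form $\lambda(\fI(x)-\fI(x'))$ with $\lambda>0$. Axiom \textup{P1} holds if and only if there is a linear map $T\colon Y\to V_0$ with
\[
T(\fI(x)-\fI(x'))=f_0(x)-f_0(x')\quad\text{for all }x,x'\in X.
\]
Given \textup{P1}, axiom \textup{P2} says that $T$ is positive, \textup{P2--P3} say that $T$ is strictly positive, and \textup{P2--P4} say that $T$ is positive and $Ty\not\ge0$ for all forbidden $y$. A linear $L\colon\VI\to V_0$ extends $T$ if and only if $f_0-L\fI$ is constant.
\end{lemma}

\begin{proof}
The joint range $Z\subset\VI\times V_0$ is convex. Hence $Z-Z$ is convex and symmetric, and the union $G$ of its positive multiples is a subspace. The projection of $G$ to $\VI$ is $Y$, which gives the first claim. P1 says that $G$ contains no $(0,w)$ with $w\ne0$, that is, that $G$ is the graph of a linear map $T$. The statements about P2 and P3 now follow from the first claim. A forbidden vector either is strictly negative, or has one coordinate incomparable with $0$ and the others $\le0$. For positive $T$, excluding $Ty\ge0$ for vectors of the first kind is P3, and for vectors of the second kind is P4. The last claim is immediate.
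\end{proof}

\begin{lemma}\label{L:cone}
Assume \textup{P1--P}$k$. Let $P=\{0\}$ if $k=1$, and $P=(\VI)_+$ otherwise. Put $C_0=\{y\in Y:Ty\ge0\}$ and $C=C_0+P$. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $C\cap Y=C_0$, so that $x\Geq_0x'\Leftrightarrow\fI(x)-\fI(x')\in C$;
\item if $k\ne2$, then $C\cap-P=\{0\}$;
\item if $k=4$ and $1_jv\in C$, then $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Otherwise let $c\in C_0$ and $p,p'\in P$. If $c+p\in Y$, then $p\in Y$, so $Tp\ge0$ and $c+p\in C_0$. This proves (i). If $k\ge3$ and $c+p=-p'$, then $p+p'\in Y$ and $T(p+p')\le0$. Strict positivity gives $p+p'=0$, so $p'=0$. This proves (ii). If $k=4$ and $c+p=1_jv$, then $c_i\le0$ for $i\ne j$. Since $c$ is not forbidden, $v\ge c_j\ge0$.
\end{proof}

The next lemma supplies the finite sums. The cone $G$ is not assumed to be closed in any sense.

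\begin{lemma}\label{L:sep}
Let $P\subset C$ be cones in a vector space $E$. Let $G$ be a cone of linear functionals on $E$ such that every $v\notin P$ has $\phi(v)<0$ for some $\phi\in G$. Let $S\subset C$ be finite, $z\in E\setminus C$ and $\epsilon>0$. Then some $\phi\in G$ has $\phi(z)<-1$ and $\phi>-\epsilon$ on $S$. If $C\cap-P=\{0\}$, we can require $\phi\ge0$ on $S$.
\end{lemma}

\begin{proof}
Let $Z=\Span(S\cup\{z\})$, and let $G_Z\subset Z^*$ be the cone of restrictions of members of $G$. Put
\[
R=\{\psi\in Z^*:\psi(z)<-1,\ \psi\ge0\text{ on }S\},\qquad
R_\epsilon=\{\psi\in Z^*:\psi(z)<-1,\ \psi>-\epsilon\text{ on }S\}.
\]
For any $v\in C\cap Z$ we have $z\notin\cone(S\cup\{v\})$. So by F1,
\begin{equation}\label{eq:farkas}
\text{for each $v\in C\cap Z$ there is $\psi\in R$ with $\psi(v)\ge0$.}
\end{equation}
In particular, $R$ and $R_\epsilon\supset R$ are nonempty.

Suppose $G_Z$ misses $R_\epsilon$. By F2, and since $G_Z$ is a cone, there is a nonzero $v\in Z$ with $\psi(v)\ge0$ for $\psi\in G_Z$ and $\psi(v)\le0$ for $\psi\in R_\epsilon$. The first condition gives $v\in P\subset C$. As $R_\epsilon$ is open, the second gives $\psi(v)<0$ throughout $R_\epsilon$. This contradicts \eqref{eq:farkas}.

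Now suppose that $C\cap-P=\{0\}$ and that $G_Z$ misses $R$. In the same way we obtain a nonzero $v\in P\cap Z$ with $\psi(v)\le0$ throughout $R$. By \eqref{eq:farkas}, choose $\psi_1\in R$ with $\psi_1(v)\ge0$. Since $-v\notin C$, F1 gives $\psi_2\in Z^*$ that is nonnegative on $S$ and has $\psi_2(v)>0$. For small $t>0$, the functional $\psi_1+t\psi_2$ lies in $R$ and is positive at $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sums}]
For a scheme, write $\phi^d(v)=\sum_i\phi_i^d(v_i)$.

Suppose first that a scheme of type $k$ represents $\Geq_0$. Then $L\fI$ represents $\Geq_0$, with $L$ as in \eqref{eq:L}. If $k\ge2$ and $v\ge0$, then for each $j$ we eventually have $\phi^d(v)\ge\phi_j^d(v_j)\ge0$. Hence $L$ is positive, and strictly positive if $k\ge3$. If $k=4$, each $L_i$ is an order embedding by definition. Now apply Lemma~\ref{L:T} with $L\fI$ in place of $f_0$, so that $T=L|_Y$. This gives P1--P$k$ for $k\le3$. For $k=4$, note that a forbidden $y$ satisfies $y\le1_ly_l$ for some $l$ with $y_l\not\ge0$. Then $Ly\le L_ly_l$ and $L_ly_l\not\ge0$, so $Ly\not\ge0$.

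Conversely, assume P1--P$k$, and take $P$ and $C$ from Lemma~\ref{L:cone}. If $C=\VI$, the zero scheme has all the required properties, since the lemma then shows that $\Geq_0$ is universal indifference, that $(\VI)_+=\{0\}$ if $k\ge3$, and that $\VI=\{0\}$ if $k=4$. So assume $C\ne\VI$.

\emph{Step 1: assigning a finite problem to each index.} Let $\Gamma\subset D$ witness that $D$ is $\kappa$-wide, and fix a surjection $\Gamma\to\VI$. Let $\Gamma_d=\{\gamma\in\Gamma:\gamma\le d\}$, let $S_d\subset\VI$ be its image, and let $n_d=1+|\Gamma_d|$. Each $S_d$ is finite, each vector is eventually in $S_d$, and $n_d\to\infty$.

We also choose $z_d\in\VI\setminus C$ so that each $z\notin C$ equals $z_d$ for a cofinal set of $d$. To do this, let $D_0$ be a cofinal subset of $D$ of least cardinality $\mu$. The finite sets $\Gamma_d$ with $d\in D_0$ cover $\Gamma$, so $\mu\ge\kappa$. Every set $\{d:d\ge d_0\}$ is cofinal, and so has at least $\mu$ elements. List the pairs $(d_0,z)\in D_0\times(\VI\setminus C)$ in order type $\mu$. For each pair in turn, pick an index $d\ge d_0$ not yet used and set $z_d=z$. This is possible because fewer than $\mu$ indices have been used at each stage. Choose the remaining $z_d$ arbitrarily.

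\emph{Step 2: the permitted summands.} Define a cone $G_{i,d}$ of linear functionals on $V_i$ as follows. If $k=1$, take all functionals. If $k\ge2$ and $\Phi_i$ is given, take $\cone\Phi_i$. Otherwise take the functionals that are nonnegative on the finite set $\{s_i:s\in S_d\cap P\}$. Let $G_d$ be the cone of functionals $v\mapsto\sum_i\phi_i(v_i)$, where $\phi_i\in G_{i,d}$ and only finitely many $\phi_i$ are nonzero.

This cone satisfies the hypothesis of Lemma~\ref{L:sep}. That is clear for $k=1$. For $k\ge2$, any $v\notin P$ has some $v_i\not\ge0$, and some member of $G_{i,d}$ is negative at $v_i$, by the assumption on $\Phi_i$ or by F1.

\emph{Step 3: solving the finite problem.} Fix $d$, and put $S=S_d\cap C$ and $S'=S\setminus(-C)$. We find $\phi^d\in G_d$ with
\begin{equation}\label{eq:stage}
\phi^d\ge-1/n_d\text{ on }S,\qquad\phi^d\ge n_d\text{ on }S',\qquad\phi^d(z_d)\le-1,
\end{equation}
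and with $\phi^d\ge0$ on $S$ if $k\ne2$. Choose $\epsilon>0$ with $(n_d+2)|S'|\epsilon\le1/(2n_d)$. For each $s\in S'$ apply Lemma~\ref{L:sep} with $z=-s$, add the resulting functionals, and multiply by $n_d+2$. This gives $\phi'\in G_d$ with $\phi'\ge-1/(2n_d)$ on $S$ and $\phi'\ge n_d+1$ on $S'$. Put $M=1+|\phi'(z_d)|$, and let $\phi''$ be given by the lemma for $z=z_d$ with tolerance $1/(2n_dM)$. Then $\phi^d=\phi'+M\phi''$ satisfies \eqref{eq:stage}. If $k\ne2$, Lemma~\ref{L:cone}(ii) allows every functional used here to be nonnegative on $S$.

\emph{Step 4: verification.} The $\phi^d$ form a scheme. By \eqref{eq:stage} and Step 1:
\begin{itemize}[nosep]
\item if $v\in C$, then $\liminf\phi^d(v)\ge0$, and eventually $\phi^d(v)\ge0$ when $k\ne2$;
\item if $v\in C\setminus(-C)$, then $\phi^d(v)\to+\infty$;
\item if $v\notin C$, then $\liminf\phi^d(v)\le-1$.
\end{itemize}
By Lemma~\ref{L:cone}(i), the scheme represents $\Geq_0$, does so exactly if $k\ne2$, and satisfies clause (ii). Clauses (i) and (iii) hold by construction. If $k\ge2$, the scheme has type 2 by the definition of $G_{i,d}$. If $k\ge3$ and $v>0$ in $V_i$, then $1_iv\in C\setminus(-C)$ by Lemma~\ref{L:cone}(ii), so the scheme has type 3. If $k=4$ and $v\not\ge0$ in $V_i$, then $1_iv\notin C$ by Lemma~\ref{L:cone}(iii), so it has type 4.
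\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:wide}]
By F4, take an independent family $(A_\gamma)$ of $2^{|\III|}$ subsets of $\III$. Let $r_\gamma\in\RRR^\III$ equal $1$ on $A_\gamma$ and $-1$ elsewhere. We claim that if $\gamma_1,\gamma_2,\dots$ are distinct and $0<\sum_n|c_n|<\infty$, then $\sum_nc_nr_{\gamma_n}$ has a negative coordinate. Indeed, choose $m$ with $\sum_{n\le m}|c_n|>\sum_{n>m}|c_n|$, and then choose a coordinate at which $c_nr_{\gamma_n}$ equals $-|c_n|$ for all $n\le m$.

Let $K$ be the span of the $r_\gamma$, and let $C=K+\RRR_+^\III$. By the claim, $C$ contains no vector $v<0$. So the quotient map $q\colon\RRR^\III\to\RRR^\III/(C\cap-C)$ is strictly positive when the quotient is ordered by $q(C)$. Let $\Geq_0$ be represented by $q\fI$. It satisfies P1--P3, and P4 is vacuous.

Suppose a scheme on $D$ represents $\Geq_0$. Then a bounded $v\in\RRR^\III$ lies in $C$ if and only if $\liminf\phi^d(v)\ge0$. Hence $\phi^d(r_\gamma)\to0$ for each $\gamma$. Choose $d_\gamma$ with $|\phi^d(r_\gamma)|\le1$ for all $d\ge d_\gamma$.

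Suppose some $d_*$ lies above $d_{\gamma_n}$ for infinitely many distinct $\gamma_1,\gamma_2,\dots$, and put $v=\sum_n2^{-n}r_{\gamma_n}$. Since $\phi^d$ involves only finitely many coordinates, it can be applied term by term. For $d\ge d_*$ and every $m$,
\[
|\phi^d(v)|\le\sum_{n\le m}2^{-n}|\phi^d(r_{\gamma_n})|+2^{-m}.
\]
Thus $\phi^d(v)\to0$, so $v\in C$, and $v-r\ge0$ for some $r\in K$. But $v-r$ is an absolutely summable combination of the $r_\gamma$ with infinitely many nonzero coefficients, contradicting the claim. So each $d$ lies above $d_\gamma$ for only finitely many $\gamma$. In particular $\gamma\mapsto d_\gamma$ is finite-to-one, and its image witnesses that $D$ is $2^{|\III|}$-wide.
\end{proof}

For Theorem~\ref{T:range} we need to be able to adjoin an interpolating element.

\begin{lemma}\label{L:point}
Let $(A,B,N)$ be a consistent triple in $W$. There is a linear partial order on $W\oplus\RRR e$ that induces the given order on $W$ and has $A<e<B$ and $e\Incom N$.
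\end{lemma}

\begin{proof}
The sets $A^*=\conv A-W_+$ and $B^*=\conv B+W_+$ are convex, and $A^*<B^*$. Let
\[
K=W_+\cup\{s(e-a):s>0,\ a\in A^*\}\cup\{t(b-e):t>0,\ b\in B^*\}.
\]
Each of the three sets is closed under addition and under adding elements of $W_+$. Moreover, with $m=\min(s,t)$,
\[
s(e-a)+t(b-e)=(s-m)(e-a)+(t-m)(b-e)+m(b-a),
\]
which is a nonzero element of $K$. So $K$ is a pointed cone with $K\cap W=W_+$. In the order it defines, $u\in W$ satisfies $u\le e$ exactly when $u\in A^*$, and $u\ge e$ exactly when $u\in B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}]
By Lemma~\ref{L:T}, finding a decomposition of type $k$ amounts to extending $T$ to a map of type $k$ on $\VI$.

\emph{Sufficiency in \textup{(a)} and \textup{(b)} for $k=2,3$.} By Zorn's lemma, extend $T$ to a maximal positive (for $k=3$, strictly positive) linear map $T\colon Z\to V_0$ on a subspace $Z\subset\VI$. Suppose $e\notin Z$. Let $Z^-=\{z\in Z:z\le e\}$ and $Z^+=\{z\in Z:z\ge e\}$, so that $Z^-<e<Z^+$. In (a), and in (b) for infinite $\III$, the interpolation hypothesis applies directly. It gives $w$ with $T(Z^-)\le w\le T(Z^+)$, with strict inequalities if $k=3$.

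In (b) for finite $\III$, the sets $Z^\pm$ are polyhedra. By F3 there are finite, possibly empty, sets $F^\pm\subset Z^\pm$ such that each element of $Z^-$ lies below a point of $\conv F^-$, and each element of $Z^+$ lies above a point of $\conv F^+$. So it is enough to interpolate between $T(F^-)$ and $T(F^+)$. This is possible because $\mathrm I_k(2)$ implies $\mathrm I_k(n)$ for all finite $n$, by induction on $|A|+|B|$. Indeed, if $|A|\ge3$ and $a\in A$, first interpolate $w'$ between $A\setminus\{a\}$ and $B$, and then interpolate between $\{w',a\}$ and $B$. The case $|B|\ge3$ is symmetric.

Now set $T'(z+te)=Tz+tw$. If $z+te\ge0$ with $t\ne0$, then $-z/t$ lies in $Z^-$ when $t>0$ and in $Z^+$ when $t<0$. In both cases $T'(z+te)\ge0$, strictly if $k=3$. This contradicts maximality, so $Z=\VI$.

\emph{Sufficiency in \textup{(a)} for $k=4$.} Take $C$ from Lemma~\ref{L:cone}, and let $q\colon\VI\to V\coloneqq\VI/(C\cap-C)$ be the quotient map, with $V_+=q(C)$. By that lemma, $q$ has type 4, and $qy\ge0\Leftrightarrow Ty\ge0$ for $y\in Y$. So $qy\mapsto Ty$ is a well-defined order embedding of $q(Y)$ into $V_0$. Extend it to a maximal order embedding $J\colon U\to V_0$ on a subspace $U\subset V$.

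Suppose $e\in V\setminus U$. Let $A$, $B$ and $N$ be the images under $J$ of the elements of $U$ that are respectively below, above and incomparable with $e$. The sets $A$ and $B$ are convex, and since $J$ is an order embedding, the triple is consistent. Take $w$ from $\mathrm I_4(\kappa)$. For all $u\in U$ we have $u\le e\Leftrightarrow Ju\le w$ and $u\ge e\Leftrightarrow Ju\ge w$. Thus $u+te\mapsto Ju+tw$ is an order embedding, contradicting maximality. So $U=V$, and $Jq$ is an extension of $T$ of type 4.

\emph{Necessity in \textup{(a)}.} Let $(A,B,N)$ be a consistent triple of subsets of $V_0$ of size at most $\kappa$, with $N=\varnothing$ if $k<4$. This also covers $k=2$, since intersecting sets $A\le B$ need no argument. Let $U=\Span(A\cup B\cup N)$, so $|U|\le\kappa$. For one individual $j$, let $V_j=U\oplus\RRR e$ as in Lemma~\ref{L:point}, and let the other individual spaces be zero. Let $X=U$, and let $f_j$ and $f_0$ be the inclusions. Then P1--P4 hold. In a decomposition of type $k$, the map $L_j$ is the identity on $U$, so $w=L_je$ is the element required by $\mathrm I_k(\kappa)$.

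\emph{Necessity in \textup{(b)}.} Again it suffices to treat $A<B$ with $A\cup B\ne\varnothing$. If $\III$ is finite, the induction above lets us assume $|A|,|B|\le2$. Choose vectors $p_c\in\RRR^\III$, for $c\in A\cup B$, such that a finite linear combination of them is $\ge0$ exactly when all its coefficients are nonnegative. For finite $\III$ use distinct unit vectors, as $|\III|\ge4$. For infinite $\III$ use indicator functions of members of an independent family. The $p_c$ are linearly independent, and each $p_c>0$.

Let $X$ be the space of finitely supported $x\colon A\cup B\to\RRR$ with $\sum_{a\in A}x_a=\sum_{b\in B}x_b$, and put
\[
\fI(x)=\sum_{c\in A\cup B}x_cp_c,\qquad f_0(x)=\sum_{b\in B}x_bb-\sum_{a\in A}x_aa.
\]
These maps are linear, hence co-convex, and $\fI$ is injective. If $\fI(x)>0$, then $x$ is nonnegative and nonzero, so $f_0(x)$ is a positive multiple of an element of $\conv B-\conv A$, and $f_0(x)>0$. Thus P1--P3 hold. A decomposition of type $k$ has zero constant term, so $f_0=L\fI$. Evaluate this at $\delta_a-\delta_{a'}$, $\delta_b-\delta_{b'}$ and $\delta_a+\delta_b$, where $\delta_c$ is the indicator of $\{c\}$. We find that all the vectors $a+Lp_a$ and $b-Lp_b$ are equal. Their common value lies between $A$ and $B$, strictly if $k=3$.

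\emph{Part \textup{(c)}.} We may assume $\kappa$ is infinite. A consistent triple remains consistent under order embeddings. Given $W$, well-order its consistent triples and apply Lemma~\ref{L:point} to each in turn, taking unions at limit stages. This gives an extension $W'$ with an interpolating element for each of them. Starting from $V_0$, iterate $W\mapsto W'$ through $\kappa^+$ stages, again taking unions. As $\kappa^+$ is a regular cardinal, any triple of sets of size at most $\kappa$ in the final union lies in an earlier stage. So the union satisfies $\mathrm I_4(\kappa)$.
\end{proof}

\begin{lemma}\label{L:sup}
Suppose there is a strictly positive projection $Q$ of $\VI$ onto $Y$. If a nonempty subset of $Y$ has a supremum or infimum $e$ in $\VI$, then $e\in Y$.
\end{lemma}

\begin{proof}
If $e$ is the supremum, then $Qe$ is also an upper bound, so $Qe-e\ge0$. Since $Q(Qe-e)=0$, strict positivity gives $Qe=e$. For infima, change signs.
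\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:domain}]
Every linear map $T$ from $Y$ to a partially ordered vector space arises from a function co-convex with $\fI$, namely $f_0(x)=T(\fI(x)-\fI(x_0))$ for a fixed $x_0\in X$. So $\fI$ is $k$-rich exactly when every $T$ that meets the conditions of Lemma~\ref{L:T} for P1--P$k$ has an extension of type $k$.

\emph{Part \textup{(a)}.} Give $Y$ the order inherited from $\VI$. The identity map of $Y$ meets the conditions for all $k$, and an extension of it is a projection. Conversely, if $Q$ is a projection of type $k\in\{2,3\}$, then $TQ$ is an extension of $T$ of type $k$.

\emph{Part \textup{(b)}.} Let $J$ be the set of $j$ for which $V_j$ is not totally ordered. For sufficiency, let $Q$ be a strictly positive projection and $L=TQ$. Then $L$ is strictly positive, so $L_j$ is an order embedding for $j\notin J$. For $j\in J$ and $v\not\ge0$ in $V_j$, the vector $1_jv$ lies in $Y$ and is forbidden. Hence $L_jv=T1_jv\not\ge0$. So $L$ has type 4.

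For necessity, suppose $\fI$ is 4-rich. Call a pointed cone $K\subset Y$ a \emph{test cone} if it contains $Y\cap(\VI)_+$ and no forbidden vector. Applying 4-richness to the identity map into $Y$ ordered by $K$, we obtain a projection $L$ of $\VI$ onto $Y$ that has type 4 for this order. In particular,
\begin{equation}\label{eq:test}
L_jv\in K\iff v\ge0\qquad(j\in\III,\ v\in V_j).
\end{equation}
Let $Q$ be such a projection for $K=Y\cap(\VI)_+$. By (a), $\fI$ is 3-rich, and Lemma~\ref{L:sup} applies. Put
\[
Y_i=\{v\in V_i:1_iv\in Y\},\qquad H=\bigoplus_{i\in\III}1_iY_i\subset Y.
\]
We must show that $Y_j=V_j$ for $j\in J$.

\emph{Step 1: if $0\le v\le w$ and $w\in Y_i$, then $v\in Y_i$.} We have $0\le Q_iv\le Q_iw=1_iw$. So $Q_iv=1_iv'$ for some $v'$, which lies in $Y_i$. Then $Q_iv'=1_iv'=Q_iv$, and $v=v'$ because $Q_i$ is injective.

\emph{Step 2: a total order on $Y/H$.} Call $y\in Y$ \emph{almost negative} if $y_i\le0$ for all but at most one $i$. We claim that if a finite sum of almost negative vectors lies in $H$, then so does each summand. Every element of $H$ is itself a finite sum of almost negative vectors, so we may assume that $y^1+\dots+y^m=0$, where $y^r_i\le0$ for $i\ne l(r)$.

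Fix $i$, and let $z$ be the sum of those $y^r$ with $l(r)=i$. Every coordinate of $z$ other than the $i$th is $\le0$, while
\[
z_i=\sum_{r:\,l(r)\ne i}(-y_i^r)\ge0.
\]
Thus $1_iz_i=\sup\{z,0\}$, and $z_i\in Y_i$ by Lemma~\ref{L:sup}. If $l(r)\ne i$, then $0\le-y_i^r\le z_i$, so $y_i^r\in Y_i$ by Step 1. If $i$ is not among $l(1),\dots,l(m)$, then $z=0$ and every $y_i^r$ vanishes. It follows that $y^r-1_{l(r)}y^r_{l(r)}\in H$. Since $y^r\in Y$, its remaining coordinate lies in $Y_{l(r)}$, and so $y^r\in H$.

Let $\theta\colon Y\to Y/H$ be the quotient map. By the claim, the images of the almost negative vectors generate a pointed cone. By F5, give $Y/H$ a linear total order in which $\theta y\le0$ for every almost negative $y$. In particular, $\theta y\le0$ if $y$ is forbidden, and $\theta y\ge0$ if $y\ge0$.

\emph{Step 3: for $j\in J$, either $Y_j=V_j$ or $Y_j=\{0\}$.} Write $y_{-j}$ for $y$ with its $j$th coordinate omitted, and let
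\[
K=\{y\in Y:\theta y>0\}\cup\{y\in H:y_{-j}>0\}\cup\{y\in H:y_{-j}=0,\ y_j\ge0\}.
\]
This lexicographic cone is pointed, and it contains $Y\cap(\VI)_+$ by Step 2. It contains no forbidden $y$, since such a $y$ is nonzero, has $\theta y\le0$, and has no strictly positive coordinate. So it is a test cone. Take $L$ as in \eqref{eq:test}.

Choose $v\Incom0$ in $V_j$. By \eqref{eq:test}, $\theta L_jv=0$. If $\theta L_jp>0$ for some $p\in V_j$, then $L_j(p-tv)\in K$ for all real $t$. This makes $p$ an upper bound for $\RRR v$, contrary to regularity. Hence $L_jV_j\subset H$.

Suppose $Y_j\ne V_j$. Since $(V_j)_+$ spans $V_j$, there is $p\ge0$ outside $Y_j$. Let $y=L_jp\in H\cap K$. If $y_{-j}=0$, then $y_j\in Y_j$ and $L_jy_j=y=L_jp$, so $p=y_j\in Y_j$, which is false. Hence $y_{-j}>0$. For each $w\in Y_j$ we then have $L_j(p-w)=y-1_jw\in K$, so $w\le p$. Regularity gives $Y_j=\{0\}$.

\emph{Step 4: the second alternative does not occur.} Let $J_1=\{j\in J:Y_j=V_j\}$, and write $y_{J_1}$ for the restriction of $y$ to $J_1$. Any $e\ge0$ in $\VI$ supported on $J_1$ is the supremum of $0$ and the vectors $1_je_j$ for $j\in J_1$, and so lies in $Y$. Taking differences, $Y$ contains every vector supported on $J_1$.

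Let $Y'=\{y\in Y:y_{J_1}=0\}$. By F5, extend the pointed cone
\[
\{y\in Y':\theta y>0\}\cup\{y\in Y'\cap H:y\ge0\}
\]
to the positive cone $K'$ of a linear total order on $Y'$. Every forbidden $y\in Y'$ is strictly negative in this order. For if $y\notin H$, then $\theta y<0$. If $y\in H$, then $y$ vanishes on all of $J$ by Step 3, so all its coordinates are comparable with $0$, and $y<0$. Therefore $K=\{y\in Y:y_{J_1}>0\}\cup K'$ is a test cone. Take $L$ as in \eqref{eq:test}.

Suppose $j\in J\setminus J_1$, and let $p\ge0$ in $V_j$. By pervasiveness, some $z\in Y$ has $z_j=p$. Each $V_i$ is spanned by its positive cone, so some $e\in\VI$ lies above both $z$ and $0$, and then so does $Qe$. Setting the $J_1$-coordinates of $Qe$ to zero gives $y\in Y'$ with $0\le1_jp\le y$. Applying $L$, both $L_jp$ and $y-L_jp$ lie in $K$. This forces $(L_jp)_{J_1}=0$. Hence $L_jV_j\subset Y'$. But $K$ orders $Y'$ totally, so \eqref{eq:test} makes $V_j$ totally ordered, a contradiction. Thus $J_1=J$.

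\emph{Part \textup{(c)}.} By (b), 3-richness and 4-richness coincide. The coordinate functionals are nonzero on $Y$. By the first claim of Lemma~\ref{L:T}, two individuals have the same preorder exactly when their coordinate functionals on $Y$ are positive multiples of one another. Group individuals into classes accordingly. Multiplying the $f_i$ by positive constants affects neither side of the statement. So we may assume that $Y$ is contained in the space $Y^\#$ of vectors that are constant on each class. DR for the reduced population then says that $Y=Y^\#$. If this holds and the classes are finite, averaging over each class is a strictly positive projection onto $Y$.

Conversely, let $Q$ be a strictly positive projection onto $Y$. Fix an individual $i$, with class $A$. Choose $y^i\in Y$ with $y^i_i=1$. For each $j\notin A$, the $j$th coordinate is not a positive multiple of the $i$th on $Y$, so there is $y^j\in Y$ with $y_i^j=1$ and $y_j^j\le0$. The infimum of the vectors $\sup\{y^j,0\}$, over $j\in\{i\}\cup(\III\setminus A)$, is the indicator $\chi_A$. By Lemma~\ref{L:sup}, $\chi_A\in Y$. Every nonnegative element of $Y^\#$ is a supremum of multiples of such indicators, so $Y=Y^\#$.

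Finally, for $j\in A$ the unit vector $e_j$ satisfies $0<Qe_j\le\chi_A$, so $Qe_j=c_j\chi_A$ with $c_j>0$. Let $v_j=1/c_j$ for $j\in A$, and $v_j=0$ otherwise. Then $Qv\ge|F|\chi_A$ for every finite $F\subset A$. So $A$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pref}]
Choose mixture-preserving representations $f_i$, and apply Theorem~\ref{T:sums}(d) with clause (ii). The $u_i^d$ are mixture preserving. The first equivalence follows from exactness for $i=0$, and from type 4 for $i\in\III$. In the second, the left-to-right direction follows from clause (ii) for $i=0$, and from type 3 for $i\in\III$. The other direction follows from the first equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
The stated weights clearly imply P1--P3. Conversely, apply Theorem~\ref{T:sums}(c) with clauses (ii) and (iii), taking each $\Phi_i$ to consist of the identity. The weights are nonnegative, and each is eventually positive. By exactness and Lemma~\ref{L:T}, each $y\in\ker T$ eventually has $\phi^d(y)=0$. This finishes the proof if $T=0$. Otherwise choose $y^*\in Y$ with $Ty^*=1$. Then $\phi^d(y^*)\to+\infty$. For each $y\in Y$ we have $y-(Ty)y^*\in\ker T$, so eventually $\phi^d(y)=(Ty)\phi^d(y^*)$. Pass to a tail of $D$ on which $\phi^d(y^*)>0$, and divide the weights by $\phi^d(y^*)$.
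\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pool}]
Again the stated weights imply P1--P3. Conversely, take $f_i(x)=\int x\,\mathrm dp_i$ for $i\in\III$ and a mixture-preserving representation of $\Geq_0$. Theorem~\ref{T:sums}(c) with clause (iii) gives an exact representation with nonnegative weights, each eventually positive. Pass to a tail on which the weights have positive sum, and divide by that sum. This leaves the overtaking criterion unchanged. For the last claim, society is indifferent between the indicator of $A$ and the constant function $p_0(A)$, so their $p^d$-expectations are eventually equal.
\end{proof}

\end{document}
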